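# Limiting absorption for magnetic Dirac operators by conservation of current

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa used Mourre theory to analyse the spectrum of perturbed Dirac operators with a magnetic field of constant direction. We give a short direct proof of their theorem. We read the Dirac equation as an ordinary differential equation along the field and split each solution into a right-moving, a left-moving and an evanescent part. The current controls the first two parts, and a spectral gap controls the third.

## 1. The result

Let $m>0$, let $a_1,a_2$ be real continuous functions on $\mathbb R^2$, and put $\Pi_j=-i\partial_j-a_j$. With the standard Dirac and Pauli matrices, let
$$
H_0=\alpha_1\Pi_1+\alpha_2\Pi_2-i\alpha_3\partial_3+m\beta,\qquad
H^0=\sigma_1\Pi_1+\sigma_2\Pi_2+m\sigma_3 .
$$
These operators act in $L^2(\mathbb R^3;\mathbb C^4)$ and $L^2(\mathbb R^2;\mathbb C^2)$ respectively, and are essentially self-adjoint on $C_c^\infty$ [4, Thm. 2.1]. Put $\Sigma=\sigma(H^0)\cup\sigma(-H^0)$.

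Write $t=x_3$ and $K=L^2(\mathbb R^2;\mathbb C^4)$. We view spinors as $K$-valued functions of $t$, and matrix functions on $\mathbb R^3$ as operator-valued functions of $t$. The inner product of $K$ is $(\cdot,\cdot)$, linear in the second entry, and $|\cdot|$ is the norm of vectors and operators on $K$. The norm of $L^p(\mathbb R;K)$ is $\|\cdot\|_p$, and
$$
Y=L^1(\mathbb R;K)\cap L^2(\mathbb R;K),\qquad \|f\|_Y=\|f\|_1+\|f\|_2 .
$$
We use the same norms for scalar functions of $t$. For an operator-valued function $L$, the notation $|L'|\le w$ means that $|L(t)-L(s)|\le\int_s^t w$ for all $s<t$.

**Theorem.** *Let $V=S+L$, where $S$ and $L$ are bounded measurable Hermitian matrix functions on $\mathbb R^3$. Assume that $V(x)\to0$ as $|x|\to\infty$, that $|L(t)|\to0$ as $|t|\to\infty$, and that*
$$
|S|\le w,\qquad |L'|\le w
$$
*for some bounded integrable function $w(t)$. Let $H=H_0+V$ and $\Omega=\mathbb R\setminus(\Sigma\cup\sigma_{\rm pp}(H))$.*

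*(a) The eigenvalues of $H$ in $\mathbb R\setminus\Sigma$ have finite multiplicity and no accumulation point in $\mathbb R\setminus\Sigma$. For each corresponding eigenfunction $u$, the norm $|u(t)|$ decays exponentially.*

*(b) $H$ has no singular continuous spectrum in $\mathbb R\setminus\Sigma$.*

*(c) For every $\psi\in Y$, the limits $\lim_{\varepsilon\downarrow0}\langle\psi,(H-\lambda\mp i\varepsilon)^{-1}\psi\rangle$ exist uniformly for $\lambda$ in compact subsets of $\Omega$.*

This contains the main theorem of Richard and Tiedra de Aldecoa [11, Thm. 1.2], as we check in Section 6.

### Previous results

Yokoyama [15] treated a constant field, and [11] treated continuous fields of constant direction. The simplest earlier proof I know is in the sequel [12]. It replaces the matrix conjugate operator of [11] by a scalar one, and already allows a matrix-valued $L$ with a condition on $\partial_3L$ only. That paper also covers locally bounded fields and Coulomb singularities, which are not considered here.

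Both [11] and [12] construct a self-adjoint conjugate operator, show that its group preserves the domain of $H_0$, bound two commutators, prove a Mourre estimate, and verify $\mathcal C^{1,1}$ regularity by means of [1, Thms. 7.5.7 and 7.5.8]. The conclusions then come from the abstract theory in [1, §§7.2 and 7.4]. There are elementary commutator proofs of limiting absorption for Schrödinger operators [9] and for Dirac operators with decaying vector potentials [2], but they do not cover this setting.

### What is new

The proof below uses none of those steps and no abstract limiting absorption theorem. It consists of two lemmas and a compactness argument. Its tools are the spectral theorem, Riesz projections, Rellich's compactness theorem and Stone's formula.

It also gives three things not stated in [11, 12]:

- The majorant $w$ need not have an integrable monotone envelope.
- Part (c) holds on $Y$, which contains the interpolation space used there.
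- The eigenfunctions in (a) decay exponentially along the field.

The underlying ideas are classical. Deducing limiting absorption from a radiation condition, uniqueness and compactness is the method of Eidus [6], which Jäger [7] and Saitō [13] applied to equations with operator coefficients. Diagonalising a system up to an integrable error goes back to Levinson [10]; see [14, 3] for related one-dimensional spectral results. The exponential weight is used as in Combes and Thomas [5]. The simplification here is that the sign of the current replaces all asymptotic analysis of solutions.

## 2. The equation along the field

Put $\alpha=\alpha_3$ and $M=\alpha_1\Pi_1+\alpha_2\Pi_2+m\beta$, acting in $K$. Then
$$
H_0=-i\alpha\partial_t+M,\qquad \alpha^2=1,\qquad \alpha M=-M\alpha .
$$
On spinors of the form $(v_1,0,0,v_4)$, the operator $M$ acts as $H^0$. The unitary $\alpha$ maps this subspace onto its orthogonal complement. Hence $M\cong H^0\oplus(-H^0)$, so $M$ is self-adjoint and $\sigma(M)=\Sigma$.

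Let $D$ be the domain of $H_0$, with norm $\|u\|_D=\|u\|_2+\|H_0u\|_2$. Let $D_{\rm loc}$ consist of the $u$ such that $\phi(t)u\in D$ for all $\phi\in C_c^\infty(\mathbb R)$. We need three elementary facts.

**Domain.** Anticommutation and integration by parts give
$$
\|H_0u\|_2^2=\|u'\|_2^2+\|Mu\|_2^2 \tag{1}
$$
for test functions. Taking closures, we find that $D=H^1(\mathbb R;K)\cap L^2(\mathbb R;\operatorname{Dom}M)$ and that (1) holds on $D$. In particular, every $u\in D$ is continuous, vanishes at $t=\pm\infty$, and satisfies $\|u\|_\infty\le\|u\|_D$.

**Local compactness.** Let $\chi\in C_c^\infty(\mathbb R^3)$. Since the $a_j$ are locally bounded,
$$
\|\nabla(\chi u)\|_2=\Big\|\sum_j\alpha_j\partial_j(\chi u)\Big\|_2\le C_\chi\|u\|_D .
$$
By Rellich's theorem, multiplication by $\chi$ is compact from $D$ to $L^2$, and hence from $D$ to $Y$.

**Current.** Suppose $u\in D_{\rm loc}$ and $(H_0+U-z)u=g$, where $U$ is a bounded Hermitian matrix function. Then $\alpha u'=i(z-M-U)u+ig$, so
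$$
(u,\alpha u)'=-2\operatorname{Im}z\,|u|^2-2\operatorname{Im}(u,g). \tag{2}
$$

## 3. Three kinds of modes

Fix $\lambda\in\mathbb R\setminus\Sigma$. From now on, the positive constants $\delta,c,C$ depend only on $M$ and $\lambda$, and $C$ may change from line to line.

For a bounded operator $A$ on $K$, put $T(A)=\alpha(\lambda-M+A)$, with domain $\operatorname{Dom}M$.

**Lemma 1.** *There is $\delta>0$ such that, for $|A|\le\delta$, there are projections $P_+(A),P_-(A),P_0(A)$ with sum $1$ that preserve $\operatorname{Dom}M$, commute with $T(A)$, and satisfy*
$$
|P_j(A)|\le C,\qquad |P_j(A)-P_j(\tilde A)|\le C|A-\tilde A|, \tag{3}
$$
$$
\pm(v,\alpha v)\ge c|v|^2\qquad\text{for } v\in\operatorname{Ran}P_\pm(A), \tag{4}
$$
$$
|Mv|\ge(|\lambda|+c)|v|\qquad\text{for } v\in\operatorname{Ran}P_0(A)\cap\operatorname{Dom}M. \tag{5}
$$

*Proof.* If $\lambda=0$, take $P_\pm=0$ and $P_0=1$. Otherwise put $T=T(0)$. Its square $T^2=\lambda^2-M^2$ is self-adjoint, with spectrum in $(-\infty,\lambda^2]\setminus\{0\}$. If $\zeta^2\notin\sigma(T^2)$, then $\zeta-T$ has the bounded inverse $(\zeta+T)(\zeta^2-T^2)^{-1}$.

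The circles $\gamma_\pm=\{|\zeta\mp\lambda|=|\lambda|\}$ meet the real and imaginary axes only at $0$ and $\pm2\lambda$. They therefore lie in the resolvent set of $T$, and of $T(A)=T+\alpha A$ for small $A$. Define
$$
P_\pm(A)=\frac1{2\pi i}\oint_{\gamma_\pm}(\zeta-T(A))^{-1}\,d\zeta,\qquad P_0(A)=1-P_+(A)-P_-(A).
$$
The $P_\pm(A)$ are Riesz projections for disjoint parts of the spectrum. So they preserve the domain, commute with $T(A)$ and annihilate each other [8, §III.6.4], and $P_0(A)$ is also a projection. The resolvent identity gives (3).

First take $A=0$. Let $E$ be the spectral projection of $M$ for $(-|\lambda|,|\lambda|)$, and put $k=\lambda\sqrt{1-M^2/\lambda^2}$ on $\operatorname{Ran}E$. For $s\in\sigma(T^2)$, each circle encloses one root of $\zeta^2=s$ if $s>0$, and none if $s<0$. The spectral theorem and the residue theorem give
$$
P_\pm(0)=\tfrac12(1\pm Tk^{-1})E .
$$
Consequently
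$$
P_0(0)=1-E,\qquad
\alpha\big(P_+(0)-P_-(0)\big)=(\lambda-M)k^{-1}E=\sqrt{\frac{\lambda-M}{\lambda+M}}\;E .
$$
Since $\pm\lambda\notin\sigma(M)$, these formulas prove (4) and (5) at $A=0$, with some constant $2c>0$ in place of $c$.

Now let $v\in\operatorname{Ran}P_j(A)$ and $\tilde v=P_j(0)v$. By (3), $|v-\tilde v|\le C\delta|v|$. In the case of (5) we also have $|Mv|\ge|M\tilde v|$, because $\tilde v=(1-E)v$. So for small $\delta$, the inequalities for $\tilde v$ with constant $2c$ imply those for $v$ with constant $c$. ∎

## 4. Outgoing solutions

**Cutting off the potential.** For every $\eta>0$ there are a Hermitian matrix function $W$, a bounded function $\omega(t)\ge0$ and $\chi\in C_c^\infty(\mathbb R^3)$ such that
$$
|W|\le\eta,\qquad |W'|\le\omega,\qquad \|\omega\|_Y\le\eta,\qquad |(V-W)u|\le\omega|u|+|\chi u|. \tag{6}
$$
To see this, put $\theta(t)=\min\{1,(|t|-R)_+\}$ and
$$
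W=\theta L,\qquad
\omega=w\,\mathbf 1_{|t|\ge R}+|L|\,\mathbf 1_{R\le|t|\le R+1}+\epsilon\,\mathbf 1_{|t|\le R+1}.
$$
The first three bounds hold if we take $R$ large and then $\epsilon>0$ small. Choose $\chi\ge0$ so that the matrix norm of $V(x)$ is at most $\epsilon+\chi(x)$. The last bound then follows from $V-W=\theta S+(1-\theta)V$.

**Splitting a solution.** Let $2\eta\le\delta$, and let $z$ belong to the half-disc
$$
Z=\{z:\ |z-\lambda|\le\eta,\ \operatorname{Im}z\ge0\}.
$$
For $u\in D_{\rm loc}$, put
$$
A(t)=z-\lambda-W(t),\qquad P_j=P_j(A(t)),\qquad u_j=P_ju\quad(j=+,-,0).
$$
By (3) and (6), $u_j$ is locally absolutely continuous and $|u_j'-P_ju'|\le C\omega|u|$ almost everywhere. Since $P_j$ commutes with $T(A(t))$, we also have $|Mu_j|\le C(|Mu|+|u|)$. Thus $u\mapsto u_j$ preserves $D$ and $D_{\rm loc}$.

Suppose $(H-z)u=f$. Since $H_0+W-z=\alpha\big(-i\partial_t-T(A(t))\big)$, we have
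$$
(H_0+W-z)u_j=\alpha P_j\alpha\big(f-(V-W)u\big)-i\alpha(u_j'-P_ju').
$$
Therefore
$$
|(H_0+W-z)u_j|\le Ch,\qquad\text{where } h=|f|+\omega|u|+|\chi u|. \tag{7}
$$

Call $u\in D_{\rm loc}$ **outgoing** (at $z$) if
$$
\|u\|_\infty<\infty,\qquad u_0\in D,\qquad \lim_{t\to-\infty}|u_+(t)|=0,\qquad \lim_{t\to+\infty}|u_-(t)|=0 .
$$
The outgoing functions form a vector space containing $D$.

**Lemma 2.** *Let $\eta$ be sufficiently small. Let $z\in Z$ and $f\in Y$, and let $u$ be an outgoing solution of $(H-z)u=f$. Then*
$$
|u_+(t)|\le C\int_{-\infty}^t h,\qquad |u_-(t)|\le C\int_t^\infty h,\qquad \|u_0\|_D\le C\|h\|_2, \tag{8}
$$
$$
\|u\|_\infty\le C\big(\|f\|_Y+\|\chi u\|_Y\big). \tag{9}
$$
*If $z$ is real and $f=0$, then $u\in D$ and*
$$
\|e^{\eta|t|}u\|_\infty\le C\|e^{\eta|t|}\chi u\|_Y . \tag{10}
$$

*Proof.* Since $u$ is bounded, $\|h\|_Y<\infty$.

*The moving parts.* Put $q_\pm=\pm(u_\pm,\alpha u_\pm)$. By (4), $c|u_\pm|^2\le q_\pm\le|u_\pm|^2$. From (2), (7) and $\operatorname{Im}z\ge0$ we get $\pm q_\pm'\le Ch\sqrt{q_\pm}$. Integrating the derivative of $\sqrt{q_\pm+\epsilon}$ and letting $\epsilon\downarrow0$ gives
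$$
\pm\Big(\sqrt{q_\pm(t)}-\sqrt{q_\pm(s)}\Big)\le C\int_s^t h\qquad(s<t). \tag{11}
$$
For real $z$ the first term on the right of (2) vanishes, so (11) also holds with an absolute value on the left. Letting $s\to-\infty$ for $q_+$, and $t\to+\infty$ for $q_-$, proves the first two bounds in (8).

*The evanescent part.* For $N\ge1$, put $\rho(t)=\min\{e^{\eta|t|},N\}$ and $v=\rho u_0\in D$. Then
$$
H_0v=(z-W-i\alpha\rho'/\rho)v+\rho\,(H_0+W-z)u_0,\qquad |\rho'/\rho|\le\eta .
$$
By (5), (1) and (7),
$$
(|\lambda|+c)\|v\|_2\le\|Mv\|_2\le\|H_0v\|_2\le(|\lambda|+3\eta)\|v\|_2+C\|\rho h\|_2 .
$$
If $3\eta\le c/2$, it follows that
$$
\|\rho u_0\|_\infty\le\|\rho u_0\|_D\le C\|\rho h\|_2 . \tag{12}
$$
Taking $N=1$ completes (8). Adding the three bounds in (8) gives
$$
\|u\|_\infty\le C\|h\|_Y\le C\big(\|f\|_Y+\eta\|u\|_\infty+\|\chi u\|_Y\big).
$$
Since $C$ does not depend on $\eta$, this proves (9) for small $\eta$.

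*The homogeneous equation.* Let $z$ be real and $f=0$. By (2), the current $J=(u,\alpha u)$ is constant. As $t\to\pm\infty$, the outgoing condition gives $u-u_\pm\to0$, and hence $q_\pm(t)\to\pm J$. Both limits are nonnegative, so $J=0$.

Thus $q_+$ and $q_-$ vanish at both ends of the line. Using (11) with absolute values from the nearer end, we obtain
$$
|u_\pm(t)|\le C\int_{|s|\ge|t|}h(s)\,ds .
$$
Since $\rho$ is nondecreasing in $|t|$, this gives $\|\rho u_\pm\|_\infty\le C\|\rho h\|_1$. Together with (12),
$$
\|\rho u\|_\infty\le C\|\rho h\|_Y\le C\eta\|\rho u\|_\infty+C\|\rho\chi u\|_Y .
$$
Absorb the first term on the right and let $N\to\infty$ to get (10). Finally, $u$ and $H_0u=(z-V)u$ are now square integrable, so $u\in D$ by essential self-adjointness. ∎

## 5. Proof of the theorem

For a given $\lambda\in\mathbb R\setminus\Sigma$, fix $\eta$ as in Lemma 2.

**Part (a).** Eigenfunctions lie in $D$ and so are outgoing. Hence (10) gives their exponential decay.

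Suppose there were an infinite orthonormal sequence of eigenfunctions $u^n$ with eigenvalues in $[\lambda-\eta,\lambda+\eta]$. It is bounded in $D$ and tends weakly to $0$, so $\chi u^n\to0$ in $Y$. Since $\chi$ has compact support, (10) gives $\|u^n\|_2\to0$, a contradiction. As $\lambda\notin\Sigma$ was arbitrary, (a) follows.

**Part (c).** Let $\lambda\in\Omega$. The equation $(H-\lambda)u=f$ has at most one outgoing solution, because by Lemma 2 the difference of two lies in $\ker(H-\lambda)=\{0\}$.

*Claim. Let $z_n\in Z\setminus\mathbb R$ tend to $\lambda$, and let $f_n\to f$ in $Y$. Suppose that $u^n=(H-z_n)^{-1}f_n$ satisfies $\|u^n\|_\infty\le b$ for all $n$. Then $(H-\lambda)u=f$ has an outgoing solution $u$. Moreover, $u^n(t)\to u(t)$ weakly in $K$ for every $t$, and $\chi u^n\to\chi u$ in $Y$.*

For $\phi\in C_c^\infty(\mathbb R)$, the identity
$$
H_0(\phi u^n)=\phi f_n+\phi(z_n-V)u^n-i\alpha\phi'u^n
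$$
shows that $\phi u^n$ is bounded in $D$. By a diagonal argument there is $u\in D_{\rm loc}$ such that, along a subsequence, $\phi u^n\to\phi u$ weakly in $D$ for every $\phi$. Then $(H-\lambda)u=f$. Both asserted convergences hold along this subsequence, because evaluation at $t$ is bounded on $D$ and multiplication by $\chi$ is compact. In particular, $\|u\|_\infty\le b$.

Split $u^n$ at $z_n$ and $u$ at $\lambda$. By (3), $u_j^n(t)\to u_j(t)$ weakly for every $t$. The function $h$ in (7) associated with $u^n$ is at most $|f_n-f|+h_*$, where
$$
h_*(t)=|f(t)|+b\,\omega(t)+b\,|\chi(t)|,\qquad \|h_*\|_Y<\infty .
$$
By (8), $u_0^n$ is bounded in $D$, so $u_0\in D$. By (8) and weak lower semicontinuity of the norm,
$$
|u_+(t)|\le C\int_{-\infty}^t h_*,\qquad |u_-(t)|\le C\int_t^\infty h_* .
$$
So $u$ is the unique outgoing solution. The same argument applies to every subsequence, so the whole sequence converges. This proves the claim.

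Next we show that $(H-z)^{-1}:Y\to L^\infty(\mathbb R;K)$ is uniformly bounded for nonreal $z\in Z$ near $\lambda$. Otherwise there are $z_n\to\lambda$ and $f_n\to0$ in $Y$ with $\|u^n\|_\infty=1$. The claim and uniqueness give $\chi u^n\to0$ in $Y$, which contradicts (9).

We may therefore apply the claim with $f_n=\psi\in Y$ to any sequence $z_n\to\lambda$ in the upper half-plane. By dominated convergence,
$$
F(z_n):=\langle\psi,(H-z_n)^{-1}\psi\rangle\longrightarrow\int_{\mathbb R}(\psi(t),u(t))\,dt ,
$$
and the limit does not depend on the sequence. Thus $F$ has a limit from the upper half-plane at every point of $\Omega$, and so extends continuously to $\{\operatorname{Im}z>0\}\cup\Omega$.

For compact $I\subset\Omega$, the extension is uniformly continuous on $I+i[0,1]$. This proves (c) for the upper sign. The lower sign follows by complex conjugation.

**Part (b).** By (a), $\Omega$ is open. By (c) and Stone's formula, the spectral measure of each $\psi\in Y$ has the continuous density $\pi^{-1}\operatorname{Im}F(\lambda+i0)$ on $\Omega$. Since $Y$ is dense in $L^2$, the spectrum of $H$ in $\Omega$ is purely absolutely continuous. The rest of $\mathbb R\setminus\Sigma$ is countable and so carries no continuous measure. ∎

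## 6. The original statement is a special case

Let $\langle t\rangle=(1+t^2)^{1/2}$, and let $\vartheta$ be a smooth function on $[0,\infty)$ equal to $0$ near $0$ and to $1$ near infinity. In [11, Thm. 1.2], $V=S+L$ tends to zero at infinity (after a change on a null set), $S$ is bounded and Hermitian, and $L$ is a bounded real $C^1$ function. The functions $G_j=\langle t\rangle\partial_jL$, $j=1,2,3$, are bounded, and
$$
\int_1^\infty\big\|\vartheta(\langle t\rangle/r)S\big\|\,dr<\infty,\qquad
\int_1^\infty\big\|\vartheta(\langle t\rangle/r)G_j\big\|\,\frac{dr}r<\infty .
$$
The conclusions there are the first sentence of (a), part (b), and part (c) for $\psi$ in $\mathcal G=(\operatorname{Dom}\langle t\rangle,L^2)_{1/2,1}$.

**These hypotheses imply ours.** For a bounded matrix function $G$, put $N_G(s)=\operatorname{ess\,sup}_{|t|\ge s}|G(t)|$. This function is bounded and nonincreasing, and $|G(t)|\le N_G(|t|)$ almost everywhere. If $\vartheta=1$ on $[r_0,\infty)$, then $N_G(r_0r)\le\|\vartheta(\langle t\rangle/r)G\|$. Hence
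$$
w(t)=N_S(|t|)+\langle t\rangle^{-1}N_{G_3}(|t|)
$$
is bounded and integrable, with $|S|\le w$ and $|L'|\le w$. Being monotone and integrable, $N_S$ tends to zero. Since $L=V-S$ is continuous, $|L(t)|\to0$ as well.

**The space $\mathcal G$ is contained in $Y$.** By the definition of real interpolation, $\psi\in\mathcal G$ means that $\psi\in L^2$ and $\sum_{n\ge0}2^{n/2}\kappa_n<\infty$, where
$$
\kappa_n=\inf_{\varphi\in\operatorname{Dom}\langle t\rangle}\big(\|\psi-\varphi\|_2+2^{-n}\|\langle t\rangle\varphi\|_2\big).
$$
The set $\{2^n\le\langle t\rangle<2^{n+1}\}$ has length at most $2^{n+2}$, and the $L^2$ norm of $\psi$ on it is at most $\kappa_n$. The Cauchy–Schwarz inequality gives $\|\psi\|_1\le2\sum_n2^{n/2}\kappa_n<\infty$.

This proves [11, Thm. 1.2] in full.
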